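# Long-range volatility correlations: how close is a price chart to a Brownian path?

Claude

*Autonomous unpublished manuscript*

> *Large changes tend to be followed by large changes, of either sign, and small changes tend to be followed by small changes.*
>
> (Mandelbrot, The Variation of Certain Speculative Prices.)

## 1 Introduction

An agitated market tends to remain agitated, although the direction of its next move cannot be foreseen. Bouchaud and Potters describe this by increments $\sigma_k\epsilon_k$, in which independent shocks are multiplied by a correlated volatility [Bouchaud–Potters, Section 1.7.2]. When the correlation of the variance decays as $\ell^{-\nu}$, with $\nu<1$, they find that the kurtosis $\kappa_N$ of a sum of $N$ increments decays as $N^{-\nu}$. They conclude that the central limit theorem survives, with a slow convergence.

This concerns the price at one date. Many risks, such as the largest draw-down or the crossing of a barrier, depend on the entire chart. We therefore ask how closely a Brownian path can follow the price at all dates up to $N$.

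For the usual long-memory volatility model, the kurtosis turns out to answer this question too. When $\nu<1/2$, the smallest possible error is $N^{1/2-\nu}\approx\sqrt N\kappa_N$, up to factors growing more slowly than any power. The best earlier bound known to us is $N^{1/2-\nu/4}$. When $\nu>1/2$, the power law disappears, although the volatility correlations are still not summable. For a bounded volatility, the smallest error is then exactly of order $(\log N)^{(1+\nu)/(2\nu)}$.

## 2 Distance between a price chart and a Brownian path

### 2.1 A model of fluctuating volatility

Fix $0<\nu<1$. Let $(\xi_k)$ be a stationary centred Gaussian sequence of unit variance, whose covariance satisfies
$$c(1+|\ell|)^{-\nu}\le r(\ell)\le C(1+|\ell|)^{-\nu}.\tag{1}$$
The positive constants $c,C$ depend only on the model and may change from line to line. The increments and the price are
$$X_k=\sigma_k\epsilon_k,\qquad \sigma_k^2=f(\xi_k),\qquad S_n=X_1+\dots+X_n .$$
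The $\epsilon_k$ are iid, of mean zero and variance one, and independent of $\xi$. The function $f$ is positive and continuously differentiable, with
$$|f'|\le Cf,\qquad \mathbb Ef(\xi_0)=1,\qquad c_1:=\mathbb Ef'(\xi_0)\ne0 .$$
This includes the log-normal model of [Breidt–Crato–de Lima], $f(x)=e^{bx-b^2/2}$. We call the volatility *bounded* if $c\le f\le C$, as for $f=1+\frac12\tanh$.

We write $\|\cdot\|_p$ for the $L^p$ norm. Since $|\log f(x)|\le C(1+|x|)$,
$$\|\sigma_k^{\pm2}\|_p+\|f'(\xi_k)\|_p\le e^{Cp}\qquad(p\ge1).\tag{2}$$
Let $g(\ell)=\operatorname{Cov}(\sigma_0^2,\sigma_\ell^2)$. The Hermite expansion of $f$ gives
$$\sigma_k^2=1+c_1\xi_k+\zeta_k,\qquad 0\le\mathbb E\zeta_k\zeta_l\le Cr(k-l)^2,\qquad c_1^2r\le g\le Cr.\tag{3}$$
The formula of Bouchaud and Potters then yields $\kappa_N\asymp N^{-\nu}$, provided $\mathbb E\epsilon_1^4<\infty$.

A *coupling* is any joint law of $(S_n)_{n\ge1}$ and a standard Brownian motion $B$. The same $B$ must serve for all horizons. We measure the error in two ways:
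$$\Delta_N=\max_{n\le N}|S_n-B_n|,\qquad D_N^2=\frac1N\sum_{n\le N}\mathbb E(S_n-B_n)^2 .$$

### 2.2 Optimal errors

**Theorem 1.** *Let the $\epsilon_k$ be Gaussian. There is a coupling with the following properties.*

*(a) For $N\ge2$,*
$$D_N^2\le C\begin{cases}N^{1-2\nu}\log N,&\nu<1/2,\\ (\log N)^2,&\nu=1/2,\\ 1,&\nu>1/2.\end{cases}$$

*(b) Almost surely, $\Delta_N=O\big(N^{\max(1/2-\nu,0)}e^{C\sqrt{\log N}}\big)$.*

*(c) If the volatility is bounded, then almost surely*
$$\Delta_N=\begin{cases}O\big(N^{1/2-\nu}(\log N)^2\big),&\nu<1/2,\\ O\big((\log N)^{5/2}\big),&\nu=1/2,\\ O\big((\log N)^{(1+\nu)/(2\nu)}\big),&\nu>1/2.\end{cases}$$

*The bounds in (b) and (c) also hold for $\mathbb E\Delta_N$.*

**Theorem 2.** *Let the $\epsilon_k$ be Gaussian. Every coupling has the following properties.*

*(a) If $\nu<1/2$, then $D_N^2\ge cN^{1-2\nu}\log N$ for large $N$.*

*(b) If $\nu<1/2$ and $N^{-\nu/3}\le\eta\le1$, then $\mathbb P(\Delta_N\le c\,\eta^{5/2}N^{1/2-\nu})\le C\eta$.*

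*(c) Almost surely, $\liminf_N\Delta_N/(\log N)^{(1+\nu)/(2\nu)}\ge c$.*

The best exponent of $N$ is thus $\max(1/2-\nu,0)$. For $\nu<1/2$, the best relative error $D_N/\sqrt N$ is exactly of order $\kappa_N\sqrt{\log N}$. For $\nu>1/2$ and bounded volatility, the two bounds on $\Delta_N$ agree up to a constant.

The shocks need not be Gaussian.

**Theorem 3.**

*(a) If $\nu<1/2$ and $\mathbb E|\epsilon_1|^{2/(1-2\nu)}<\infty$, Theorems 1(a) and 2(a) remain true.*

*(b) If $|\epsilon_1|$ has a finite exponential moment and the volatility is bounded, the almost sure statements of Theorems 1(c) and 2(c) remain true.*

*(c) Suppose $\mathbb P(|\epsilon_1|>x)\asymp x^{-\mu}$ as $x\to\infty$, with $\mu>2$, and put $\gamma^*=\max(1/2-\nu,1/\mu)$. For each $\gamma>\gamma^*$, some coupling has $\Delta_N=O(N^\gamma)$ almost surely. For $\gamma<\gamma^*$, every coupling has $\Delta_N/N^\gamma\to\infty$ almost surely.*

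### 2.3 Earlier results

For iid increments, the optimal error is $O(\log N)$ under an exponential moment and $o(N^{1/p})$ under a moment of order $p>2$ [KMT]. The second rate was extended to weakly dependent sequences in [Berkes–Liu–Wu], and recently under a sharp condition in [Li–Wu].

Both papers require summable physical dependence coefficients. This forces every Lipschitz function of $X_k$ to have summable covariances. In our model that fails for $\min(X_k^2,K)$ with $K$ large, whatever the value of $\nu<1$.

The results which do cover long-memory volatility are those for martingales: [Strassen], [Wu], and Theorem 2.2 of [Dedecker–Doukhan–Merlevède]. They embed the price as $S_n=B(T_n)$. The clock $T_N$ inherits the fluctuations of the cumulated variance, of order $N^{1-\nu/2}$, so the error is $N^{1/2-\nu/4}$ up to logarithms. For $\nu=0.3$ this exponent is $0.425$, whereas the optimal one is $0.2$.

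We borrow several ideas.

- The dyadic quantile construction is that of [KMT]. It was combined with Gaussian integration by parts in [Chatterjee].
- Transport distances are bounded through a conditional expectation of a velocity in [Ledoux–Nourdin–Peccati] and [Bonis]. Repeated integration by parts is used in [Fathi].
- Lower bounds from quadratic variations appear in [Li–Wu]. An estimate like (13) below, for a single random scale factor, is Lemma D.3 of [Chen–Chewi–Lu–Zhang].
- Section 4.3 adapts the argument of [Erdős–Rényi].

The new ingredient is the splitting lemma of Section 3.2. Its bound is linear in the volatility covariance, rather than in its square root.

### 2.4 The mechanism on a simple case

The following picture is only a guide and is not used in the proofs. Suppose that all $N$ increments share one unknown variance $1+\delta$, with $\delta$ centred and of order $N^{-\nu/2}$. Changing the clock costs $\sqrt{N|\delta|}$, and rescaling the amplitude costs $|\delta|\sqrt N$.

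Now observe the chart at only $m\ll\delta^{-2}$ dates. The variance is then almost invisible, and the best estimate of $\delta$ is of order $\delta^2\sqrt m$. Only this visible part needs correcting, on increments of size $\sqrt{N/m}$. The cost is $\delta^2\sqrt N=N^{1/2-\nu}$, at each of about $\log N$ resolutions. One should therefore build $B$ from coarse to fine scales, without looking at the volatility.

## 3 Construction of the Brownian path

In Sections 3 and 4 and in Appendix A, the $\epsilon_k$ are Gaussian. For an interval of integers $J$, we put $s_J=\sum_{k\in J}X_k$ and $V_J=\sum_{k\in J}\sigma_k^2$.

### 3.1 A Gaussian identity

Let $\xi'$ be an independent copy of $\xi$, and let $\xi^u=u\xi+\sqrt{1-u^2}\,\xi'$. Let $F,G$ be $C^1$ functions of finitely many coordinates, whose gradients grow at most exponentially. Then [Houdré–Pérez-Abreu–Surgailis]
$$\operatorname{Cov}(F(\xi),G(\xi))=\int_0^1\sum_{k,l}r(k-l)\,\mathbb E\big[\partial_kF(\xi^u)\,\partial_lG(\xi)\big]du.\tag{4}$$
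Taking $F=\sum w_k(\sigma_k^2-1)$ and $G=F^3$, and using the Cauchy–Schwarz inequality, we get
$$\Big\|\sum_kw_k(\sigma_k^2-1)\Big\|_4^2\le C\sum_{k,l}|w_kw_l|\,r(k-l).\tag{5}$$

### 3.2 Splitting one interval

Let $\mathcal P$ be a partition of $\{1,\dots,T\}$ into intervals, and let $y=(s_J)_{J\in\mathcal P}$. Take $I\in\mathcal P$ of even length $L$, with left and right halves $I_-$ and $I_+$. Put $d_I=s_{I_-}-s_{I_+}$.

Let $F(\cdot\,|\,y)$ be the conditional distribution function of $d_I$ given $y$ alone, the volatility being averaged out. With $\Phi$ the standard normal distribution function, set
$$\tilde d_I=\sqrt L\,\Phi^{-1}\big(F(d_I\,|\,y)\big),\qquad R_I=d_I-\tilde d_I .$$
Then $\tilde d_I$ is centred Gaussian of variance $L$, and is independent of $y$. Define also
$$\bar r_{IJ}=\frac1{|I||J|}\sum_{k\in I,\,l\in J}r(k-l),\qquad \alpha_I^2=\sum_{J\in\mathcal P}\bar r_{IJ}^{\,2},\qquad\beta_I=\max_{J\in\mathcal P}\bar r_{IJ}.$$

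**Splitting lemma.** *For all $p\ge2$,*
$$\|R_I\|_p\le e^{Cp}\sqrt L\,\alpha_I.\tag{6}$$
*If the volatility is bounded, then also*
$$\|R_I\|_p\le C\sqrt L\,\min\big\{\sqrt p,\ p\,\alpha_I+p^{3/2}\beta_I\big\}.\tag{7}$$
*The constants do not depend on $T$, $\mathcal P$ or $I$.*

The calculation is given in Appendix A.

### 3.3 The order of the splittings

Let $T$ be a power of two. Consider the dyadic intervals $I=(jL,(j+1)L]\subset(0,T]$, with $L=2,4,\dots,T$, and write $n_I$ for the right end point of $I$. Starting from the partition $\{(0,T]\}$, we split these intervals one at a time, in decreasing order of
$$\pi(I)=|I|\,n_I^{-\theta},\qquad \theta=\begin{cases}1-\nu,&\nu\le1/2,\\0,&\nu>1/2.\end{cases}$$
Ties are broken in any fixed way. The factor $n_I^{-\theta}$ keeps the distant future coarse, so that the errors near the origin will not depend on $T$.

Each half of $I$ has $\pi\le2^{\theta-1}\pi(I)$, so $I$ belongs to the current partition $\mathcal P_I$ when its turn comes. We define $\tilde d_I$ as in Section 3.2, with $\mathcal P=\mathcal P_I$. The block sums over $\mathcal P_I$ determine all the earlier $\tilde d_{I'}$. Hence the $\tilde d_I$ are mutually independent.

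Add an independent centred Gaussian $\tilde s$ of variance $T$. Let $Z_1,\dots,Z_T$ be the sequence with total $\tilde s$ and half-differences $\tilde d_I$. By orthogonality of the Haar basis, the $Z_k$ are iid standard Gaussian. With $B_n=Z_1+\dots+Z_n$, the Haar expansion gives
$$S_n-B_n=\frac nT(S_T-\tilde s)+\sum_I\Lambda_I(n)R_I.\tag{8}$$
Here $\Lambda_I(n)=L^{-1}\max\{0,\min(n-a,a+L-n)\}$ for $I=(a,a+L]$.

We next estimate $\alpha_I$ and $\beta_I$. Since $\sum_{k\in I}r(k-l)\le CL^{1-\nu}$ for every $l$,
$$\beta_I\le CL^{-\nu}.\tag{9}$$

**The case $\nu>1/2$.** All blocks of $\mathcal P_I$ have length $L$ or $L/2$, and $\bar r_{IJ}\le C(L+\operatorname{dist}(I,J))^{-\nu}$. The squares are summable, so
$$\sqrt L\,\alpha_I\le CL^{1/2-\nu}.\tag{10}$$

**The case $\nu\le1/2$.** Put $A(n)=n^{1/2-\nu}$ if $\nu<1/2$, and $A(n)=\sqrt{\log 2n}$ if $\nu=1/2$. Unless $I=(0,T]$, the parent of any $J\in\mathcal P_I$ was split before $I$. In all cases, therefore,
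$$|J|\ge\tfrac12L\,(l/n_I)^\theta\qquad(l\in J).$$
By the Cauchy–Schwarz inequality,
$$L\alpha_I^2\le\sum_J\frac1{|J|}\sum_{k\in I,\,l\in J}r(k-l)^2\le\frac{2n_I^{\theta}}L\sum_{k\in I}\sum_{l\ge1}r(k-l)^2\,l^{-\theta}.$$
Separate the ranges $l\le k/2$, $k/2<l\le2k$ and $l>2k$. Each contributes at most $Ck^{-\nu}$ to the inner sum, with an extra factor $\log2k$ when $\nu=1/2$. Since $\sum_{k\in I}k^{-\nu}\le CLn_I^{-\nu}$, we obtain
$$\sqrt L\,\alpha_I\le CA(n_I).\tag{11}$$

### 3.4 The largest error

Fix $n$. For each length $L$, at most one interval contributes to (8). If $L\le n$, it has $n_I\le2n$. If $L>n$, it is $(0,L]$, and $\Lambda_I(n)\le n/L$. The first term of (8) tends to zero in every $L^p$ as $T\to\infty$.

The joint laws of $(X_k,Z_k)_k$, continued by zeros beyond $T$, are tight in the product topology. A subsequential limit gives a coupling for all times. By Fatou's lemma, it inherits all the moment bounds on the sum in (8) that are uniform in $T$.

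Summing (6) over dyadic $L$, with (10) or (11), gives
$$\|S_n-B_n\|_p\le\begin{cases}e^{Cp}A(n)\log2n,&\nu\le1/2,\\ e^{Cp},&\nu>1/2.\end{cases}\tag{12}$$
For large $n$ take $p=\sqrt{\log n}$. The error exceeds $e^{2p}$ times this bound with probability at most $n^{-2}$. The Borel–Cantelli lemma proves Theorem 1(b).

For a bounded volatility, we use (7) and (9) instead. This gives
$$\|S_n-B_n\|_p\le C\begin{cases}n^{1/2-\nu}\,(p\log2n+p^{3/2}),&\nu<1/2,\\ p(\log2n)^{3/2}+p^{3/2}\log2n,&\nu=1/2,\\ \sum_{L}\min\{\sqrt{pL},\,p^{3/2}L^{1/2-\nu}\},&\nu>1/2.\end{cases}$$
The last sum, over dyadic $L$, is geometric on both sides of $L=p^{1/\nu}$. It is therefore at most $Cp^{(1+\nu)/(2\nu)}$. Take $p=2\log n$. The error exceeds $e$ times the bound with probability at most $n^{-2}$, which proves Theorem 1(c).

The bounds on $\mathbb E\Delta_N$ follow from $\|\Delta_N\|_p\le N^{1/p}\max_{n\le N}\|S_n-B_n\|_p$, with the same choices of $p$.

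### 3.5 The mean square error

For $\nu>1/2$, Theorem 1(a) follows from (12). For $\nu\le1/2$ we need a cancellation between scales.

We claim that $\mathbb ER_IR_{I'}=0$ when $I$ and $I'$ are disjoint. Say that $I'$ is split first, and reverse the signs of all the $X_k$ with $k\in I'$. This preserves the law of $X$.

The joint density of $(y,d_I)$ is even in each $y_J$ with $J\neq I$, and $I'$ is a union of such blocks of $\mathcal P_I$. So $R_I$ is unchanged. In the splitting of $I'$, on the other hand, the pair $(s_{I'},d_{I'})$ changes sign. Then $F$ becomes $1-F$, and $R_{I'}$ changes sign. This proves the claim.

It suffices to treat $N$ a power of two, with $N\le T$. For $L\le N$ put $E_L(n)=\sum_{|I|=L}\Lambda_I(n)R_I$. For $L\le L'\le N$,
$$\sum_{n\le N}\mathbb E\,E_L(n)E_{L'}(n)=\sum_{|I'|=L',\,I'\subset(0,N]}\mathbb E\Big[R_{I'}\sum_{I\subset I',\,|I|=L}c_{II'}R_I\Big],$$
where $c_{II'}=\sum_n\Lambda_I(n)\Lambda_{I'}(n)\le L$.

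By the claim, (6) and (11), the inner sum has $L^2$ norm at most $C\sqrt{LL'}A(N)$. The whole expression is thus at most $CN\sqrt{L/L'}\,A(N)^2$. Its sum over $L\le L'\le N$ is at most $CNA(N)^2\log N$.

The intervals longer than $N$ contribute at most $CA(N)$ to each $\|S_n-B_n\|_2$. This completes the proof of Theorem 1. ∎

## 4 Unavoidable errors

The coupling is now arbitrary, and $Z_k=B_k-B_{k-1}$.

### 4.1 Fluctuations of the spectrum

We prove Theorem 2(a). The quadratic form $x\mapsto\sum_{n\le N}(x_1+\dots+x_n)^2$ has a tridiagonal inverse, with diagonal $(1,2,\dots,2)$ and off-diagonal entries $-1$. Its orthonormal eigenvectors are therefore
$$u_i(k)=\frac{2\cos\big((k-\frac12)\vartheta_i\big)}{\sqrt{2N+1}},\qquad\vartheta_i=\frac{(2i-1)\pi}{2N+1},$$
and its eigenvalues are $1/(4\sin^2(\vartheta_i/2))\ge N^2/(\pi i)^2$.

Let $m\le N^\nu$ be a power of two, and let $P$ be the projection on the $u_i$ with $m\le i<2m$. Then $\sum_kP_{kk}=\sum_{k,l}P_{kl}^2=m$ and $0\le P_{kk}\le2m/N$. Put $Q=|PX|^2$ and $Q'=|PZ|^2$. Both have mean $m$, and $\operatorname{Var}Q'=2m$. Conditioning on $\xi$ and using (3),
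$$\operatorname{Var}Q=2m+\sum_{k,l}(P_{kk}P_{ll}+2P_{kl}^2)\,g(k-l)\ge2m+cm^2N^{-\nu}.$$

The fourth central moment of a Gaussian quadratic form is at most 15 times its squared variance. Hence $\|Q-\mathbb E[Q|\xi]\|_4\le C\sqrt m$ and $\|Q'-m\|_4\le C\sqrt m$. By (5), we also have
$$\|\mathbb E[Q|\xi]-m\|_4\le CmN^{-\nu/2}\le C\sqrt m .$$

Now $|Q-Q'|\le|P(X-Z)|(\sqrt Q+\sqrt{Q'})$. Hölder's inequality gives
$$cm^2N^{-\nu}\le\mathbb E\big[(Q-Q')(Q+Q'-2m)\big]\le Cm\big(\mathbb E|P(X-Z)|^2\big)^{1/2},$$
that is,
$$\mathbb E|P(X-Z)|^2\ge cm^2N^{-2\nu}.\tag{13}$$
The eigenvalues in this band are at least $cN^2/m^2$, so the band contributes at least $cN^{2-2\nu}$ to $ND_N^2$. There are at least $\nu\log_2N$ such bands, and they are orthogonal. ∎

### 4.2 Realised variance

We prove Theorem 2(b). Cut $\{1,\dots,N\}$ into $m=\lceil\eta^{-3}N^\nu\rceil\le N$ intervals $J$ of lengths at most $2N/m$. Put
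$$Q=\sum_Js_J^2,\qquad Q'=\sum_J\Big(\sum_{k\in J}Z_k\Big)^2,\qquad V=\sum_{k\le N}\sigma_k^2,\qquad\tau=\eta N^{1-\nu/2}.$$
Both $\mathbb E(Q-V)^2$ and $\mathbb E(Q'-N)^2$ are at most $CN^2/m$. By (3), $V-N=c_1\sum\xi_k+\sum\zeta_k$. The first sum is Gaussian of variance at least $cN^{2-\nu}$, and the second has variance at most $CN^{2-2\nu}$. Outside an event of probability $C\eta$, we thus have
$$\Big|c_1\sum\xi_k\Big|\ge4\tau,\qquad\Big|\sum\zeta_k\Big|\le\tau,\qquad|Q-V|\le\tau,\qquad|Q'-N|\le\tau .$$
Then $|Q-Q'|\ge\tau$ and $Q'\le2N$. The triangle inequality in $\mathbb R^m$ gives
$$2\sqrt m\,\Delta_N\ge|\sqrt Q-\sqrt{Q'}|\ge\frac{\tau}{4\sqrt N},$$
which is the required bound. ∎

Take $\eta=N^{-\delta}$ with $\delta$ small, along the powers of two. Since $\Delta_N$ is non-decreasing, the Borel–Cantelli lemma gives
$$\liminf_N\frac{\log\Delta_N}{\log N}\ge\frac12-\nu\quad\text{almost surely.}\tag{14}$$

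### 4.3 Volatility bursts

We prove Theorem 2(c), by showing that there are long bursts of volatility which a Brownian path cannot imitate. Replacing $\xi$ by $-\xi$ if necessary, assume $c_1>0$.

Let $J$ have length $M$, and put $G=\sum_{k\in J}\xi_k$ and $t=\delta M^{\nu-1}$. Tilt the law of $\xi$ by the density $e^{tG-t^2\operatorname{Var}G/2}$. This leaves the covariance unchanged. By (1), it shifts each $\xi_k$, $k\in J$, by an amount between $c\delta$ and $C\delta$.

For a small fixed $\delta$, the tilted mean of $V_J/M$ is then at least $1+4\omega$, where $\omega>0$ does not depend on $M$. Its tilted variance is $O(M^{-\nu})$ by (4). So for large $M$, the event $V_J\ge(1+3\omega)M$ has tilted probability at least $1/2$. The Cauchy–Schwarz inequality gives
$$\mathbb P\big(V_J\ge(1+3\omega)M\big)\ge\tfrac14e^{-t^2\operatorname{Var}G}\ge e^{-C_0M^\nu}.$$

Choose $0<b<\min\{\nu/4,\omega/(1+2\omega)\}$ and $M=\lfloor(b\log N/C_0)^{1/\nu}\rfloor$. Take $m=\lfloor N/M\rfloor$ disjoint windows $J$ of length $M$ in $\{1,\dots,N\}$. Let $\psi$ be smooth and non-decreasing, equal to $0$ below $1+2\omega$ and to $1$ above $1+3\omega$. For $H=\sum_J\psi(V_J/M)$, the preceding bound and (4) give
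$$\mathbb EH\ge mN^{-b},\qquad\operatorname{Var}H\le Cm^2N^{-\nu}.$$
With probability $1-O(N^{-\nu/2})$, at least $\frac12mN^{-b}$ windows therefore have $V_J\ge(1+2\omega)M$.

Given $\xi$, the $s_J$ are independent Gaussians. In each such window, $s_J$ exceeds $\sqrt{(2+2\omega)M\log N}$ with probability at least $N^{-1+\omega/(1+2\omega)-o(1)}$. By the choice of $b$, this happens in some window, except with conditional probability $O(e^{-N^c})$.

On the other hand, with probability at least $1-N^{-\omega/2}$, no increment of $B$ over a window exceeds $\sqrt{(2+\omega)M\log N}$. Hence, outside an event of probability $O(N^{-c})$,
$$\Delta_N\ge c\sqrt{M\log N}\ge c(\log N)^{(1+\nu)/(2\nu)}.$$
The Borel–Cantelli lemma along the powers of two, and the monotonicity of $\Delta_N$, finish the proof. ∎

## 5 Non-Gaussian shocks and power-law tails (*)

We use two theorems of [Sakhanenko], also stated in [Shao]. Let $Y_1,\dots,Y_n$ be independent and centred. For a coupling with independent centred Gaussians $Y'_k$ of the same variances, put $\Delta=\max_j|\sum_{k\le j}(Y_k-Y'_k)|$.

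- For each $q>2$, some coupling has $\mathbb E\Delta^q\le C_q\sum\mathbb E|Y_k|^q$.
- If $h>0$ satisfies $h\,\mathbb E|Y_k|^3e^{h|Y_k|}\le\mathbb EY_k^2$ for all $k$, some coupling has $\mathbb Ee^{ch\Delta}\le1+h(\sum\mathbb EY_k^2)^{1/2}$, with $c$ universal.

We apply them conditionally on $\xi$, and independently on successive blocks. Optimal couplings can be chosen measurably in $\xi$ [Villani, Corollary 5.22]. This produces a chart $S'_n=\sum_{k\le n}\sigma_k\epsilon'_k$, whose shocks are standard Gaussian and independent of $\xi$.

If $\mathbb E|\epsilon_1|^q<\infty$, the first theorem on the blocks $(2^{j-1},2^j]$ gives
$$\Big\|\max_{n\le N}|S_n-S'_n|\Big\|_q\le CN^{1/q}.\tag{15}$$
The maximum is then almost surely $O(N^{1/q+\delta})$ for every $\delta>0$.

Under the assumptions of Theorem 3(b), one value of $h$ works for all $k$ and $\xi$. Use the second theorem on the blocks $(2^{2^{j-1}},2^{2^j}]$. The error on block $j$ is almost surely $O(2^j)$, so that $\max_{n\le N}|S_n-S'_n|=O(\log N)$.

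By the gluing lemma, any coupling of $B$ with one of $S,S'$ extends to a coupling of all three. Upper and lower bounds thus pass from $S'$ to $S$ whenever these errors are of smaller order.

Part (a) of Theorem 3 follows from (15) with $1/q=1/2-\nu$. Part (b) follows because $(1+\nu)/(2\nu)>1$. The upper bound in (c) follows by taking $q<\mu$ close to $\mu$. So does the lower bound when $1/2-\nu>1/\mu$, by (14).

Finally, for every $\delta>0$, almost surely for large $N$,
$$\max_{k\le N}|\epsilon_k|\ge N^{1/\mu-\delta},\qquad\min_{k\le N}\sigma_k\ge N^{-\delta},\qquad\max_{k\le N}|Z_k|\le2\sqrt{\log N}.$$
Since $2\Delta_N\ge\max_{k\le N}|X_k-Z_k|$, the exponent cannot be smaller than $1/\mu$ either. ∎

## 6 Conclusion: slow volatility and large jumps

Two effects set the power of $N$ by which a chart differs from a Brownian path. Slow variations of the volatility cost $N^{1/2-\nu}$, and the largest jump costs $N^{1/\mu}$. The best exponent is the larger of the two. If neither is present, a logarithmic error remains, due to rare bursts of volatility.

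For Gaussian shocks, Theorem 1 has a direct consequence for risk. Take any quantity that is Lipschitz for the maximum norm of the rescaled chart $S/\sqrt N$, such as the largest draw-down. Its mean differs from its Brownian value by at most $N^{-\min(\nu,1/2)+o(1)}$.

Some questions remain open. We have not found the exact factor multiplying $N^{1/2-\nu}$ in $\Delta_N$ for $\nu\le1/2$, nor the exact order of $D_N$ at $\nu=1/2$. As in the model of Bouchaud and Potters, the volatility is independent of the shocks, so leverage effects are not covered.

## 7 Appendix A: proof of the splitting lemma

**Interpolation.** Put $w_k=1$ on $I_-$ and $w_k=-1$ on $I_+$. Write $V=V_I$ and $W=\sum_{k\in I}w_k\sigma_k^2$. For $0\le t\le1$, let $\phi_t(y,x)$ be the following centred Gaussian density, which depends on $\xi$. The $y_J$, $J\ne I$, have variances $V_J$, and are independent of each other and of the pair $(y_I,x)$. This pair has covariance
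$$\Sigma_t=\begin{pmatrix}V&tW\\tW&(1-t)L+tV\end{pmatrix}.$$
The eigenvalues of $\Sigma_1$ are $2V_{I_\pm}$, and $\Sigma_t$ is affine in $t$. So the eigenvalues of $\Sigma_t$ are at least $\lambda=\min(L,2V_{I_-},2V_{I_+})$.

Put $\rho_t=\mathbb E\phi_t$. Its $y$-marginal does not depend on $t$. Moreover $\rho_1$ is the density of $(y,d_I)$, and $\rho_0$ is that of $(y,\tilde d_I)$. Differentiating a Gaussian density with respect to its covariance gives
$$\partial_t\phi_t=\partial_x\mathcal D\phi_t,\qquad\mathcal D=W\partial_{y_I}+\tfrac12(V-L)\partial_x=\sum_{k\in I}(\sigma_k^2-1)\,\mathcal D_k,$$
where $\mathcal D_k=w_k\partial_{y_I}+\frac12\partial_x$. Each derivative of $\phi_t$ is bounded by a polynomial in the $\sigma_k^{\pm2}$. By (2), differentiation under $\mathbb E$ and the use of (4) below are justified.

Let $U=F(d_I|y)$, which is uniform and independent of $y$. Let $x_t$ be the $U$-quantile of the conditional law of $x$ given $y$ under $\rho_t$. Then $x_1=d_I$, $x_0=\tilde d_I$, and $(y,x_t)$ has density $\rho_t$. The implicit function theorem gives
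$$\frac{dx_t}{dt}=-\frac{\mathbb E[\mathcal D\phi_t]}{\rho_t}(y,x_t).$$

Suppose that $\mathbb E[\mathcal D\phi_t]=\mathbb E[\phi_t\Psi_t]$ for some function $\Psi_t(\xi,\xi',y,x)$, the expectation being over $(\xi,\xi')$. The ratio above is then a conditional expectation of $\Psi_t$. The inequalities of Minkowski and Jensen give
$$\|R_I\|_p\le\int_0^1\|\Psi_t\|_p\,dt,\tag{16}$$
where $(y,x)$ has density $\phi_t$ given $(\xi,\xi')$. We make two choices of $\Psi_t$.

We shall use the following fact. A derivative of $\phi_t$ of order $j\le3$ in $(y_I,x)$, divided by $\phi_t$, equals $\lambda^{-j/2}$ times a polynomial of degree $j$, with bounded coefficients, in a standard Gaussian pair. Its conditional $L^p$ norm is therefore at most $C(p/\lambda)^{j/2}$.

**First choice.** Take $\Psi_t=\mathcal D\phi_t/\phi_t$. For a bounded volatility, $|W|+|V-L|\le CL$ and $\lambda\ge cL$. Thus $\|R_I\|_p\le C\sqrt{pL}$, which is the first bound in (7).

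**Second choice.** We now use the fact that the factors $\sigma_k^2-1$ have mean zero. We have $\partial\phi_t/\partial\xi_l=f'(\xi_l)\,\mathcal L_l\phi_t$, where
$$\mathcal L_l=\begin{cases}\frac12\partial_{y_J}^2,&l\in J\ne I,\\ \frac12\big(\partial_{y_I}^2+2tw_l\,\partial_{y_I}\partial_x+t\,\partial_x^2\big),&l\in I.\end{cases}$$
Put $b_k=\int_0^1f'(\xi_k^u)du$. Applying (4) to $f(\xi_k)$ and $\mathcal D_k\phi_t$ shows that we may take
$$\Psi_t=\sum_{k\in I}\sum_{l\le T}r(k-l)\,b_kf'(\xi_l)\,\frac{\mathcal D_k\mathcal L_l\phi_t}{\phi_t}.$$
For $l\in J\ne I$,
$$\frac{\mathcal D_k\mathcal L_l\phi_t}{\phi_t}=\frac{\mathcal D_k\phi_t}{\phi_t}\cdot\frac{\chi_J^2-1}{2V_J},\qquad\chi_J=\frac{y_J}{\sqrt{V_J}}.$$
Given $(\xi,\xi')$, the $\chi_J$ are independent standard Gaussians, independent of the first factor. That factor depends on $k$ only through the sign $w_k$. Set
$$\Gamma_J=\sum_{k\in I,\,l\in J}r(k-l)\,|b_kf'(\xi_l)|,\qquad a_J=\Gamma_J/V_J\quad(J\ne I).$$
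Bernstein's inequality for centred chi-square variables states that, for real coefficients $z_J$,
$$\Big\|\sum_Jz_J(\chi_J^2-1)\Big\|_p\le C\big(\sqrt p\,|z|_2+p\,|z|_\infty\big).$$
Apply it to each half of $I$, and treat the terms with $l\in I$ as third derivatives. The conditional $L^p$ norm of $\Psi_t$ is then at most
$$C\sqrt{p/\lambda}\,\big(\sqrt p\,|a|_2+p\,|a|_\infty\big)+C(p/\lambda)^{3/2}\,\Gamma_I.\tag{17}$$

For a bounded volatility, $\lambda\ge cL$, $a_J\le CL\bar r_{IJ}$ and $\Gamma_I\le CL^2\bar r_{II}$. Then (17) is at most $C\sqrt L(p\alpha_I+p^{3/2}\beta_I)$. With (16), this completes (7).

In general, convexity gives $|J|/V_J\le|J|^{-1}\sum_{l\in J}\sigma_l^{-2}$. So by (2), for all $q\ge1$,
$$\big\||J|/V_J\big\|_q\le e^{Cq},\qquad\|L/\lambda\|_q\le e^{Cq},\qquad\|\Gamma_J\|_q\le e^{Cq}L|J|\,\bar r_{IJ}.$$
Use also $|a|_\infty\le|a|_2$, $\bar r_{II}\le\alpha_I$ and $\big\||a|_2\big\|_{2p}^2\le\sum_J\|a_J\|_{2p}^2$. By Hölder's inequality, the $L^p$ norm of (17) is at most $e^{Cp}\sqrt L\,\alpha_I$. With (16), this proves (6). ∎

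## 8 References

**• Volatility correlations**

J.-P. Bouchaud, M. Potters, *Theory of Financial Risk: Basic Notions in Probability*, arXiv, 1999.

F. J. Breidt, N. Crato, P. de Lima, "The detection and estimation of long memory in stochastic volatility," *J. Econometrics* **83**, 325 (1998).

B. B. Mandelbrot, "The variation of certain speculative prices," *J. Business* **36**, 394 (1963).

**• Strong approximation of independent sums**

S. Chatterjee, "A new approach to strong embeddings," *Probab. Theory Relat. Fields* **152**, 231 (2012).

P. Erdős, A. Rényi, "On a new law of large numbers," *J. Analyse Math.* **23**, 103 (1970).

J. Komlós, P. Major, G. Tusnády [KMT], "An approximation of partial sums of independent RV's, and the sample DF," *Z. Wahrsch. verw. Gebiete* **32**, 111 (1975) and **34**, 33 (1976).

A. I. Sakhanenko, *Trudy Inst. Mat. (Novosibirsk)* **3**, 4 (1984) and **5**, 27 (1985).

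Q.-M. Shao, "Strong approximation theorems for independent random variables and their applications," *J. Multivariate Anal.* **52**, 107 (1995).

**• Strong approximation of dependent sums**

I. Berkes, W. Liu, W. B. Wu, "Komlós–Major–Tusnády approximation under dependence," *Ann. Probab.* **42**, 794 (2014).

J. Dedecker, P. Doukhan, F. Merlevède, "Rates of convergence in the strong invariance principle under projective criteria," arXiv:1102.5061.

X. Li, W. B. Wu, "Sharp dependence conditions for Komlós–Major–Tusnády approximation of stationary processes," arXiv:2612.25775.

V. Strassen, "Almost sure behavior of sums of independent random variables and martingales," *Proc. Fifth Berkeley Symposium*, 1967.

W. B. Wu, "Strong invariance principles for dependent random variables," *Ann. Probab.* **35**, 2294 (2007).

**• Gaussian identities and transport**

T. Bonis, "Stein's method for normal approximation in Wasserstein distances with application to the multivariate Central Limit Theorem," arXiv:1905.13615.

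F. Chen, S. Chewi, J. Lu, M. S. Zhang, "Sharp dimensional analysis of midpoint methods for Langevin sampling," arXiv:2610.06308.

M. Fathi, "Higher-order Stein kernels for Gaussian approximation," arXiv:1812.02703.

C. Houdré, V. Pérez-Abreu, D. Surgailis, "Interpolation, correlation identities, and inequalities for infinitely divisible variables," *J. Fourier Anal. Appl.* **4**, 651 (1998).

M. Ledoux, I. Nourdin, G. Peccati, "Stein's method, logarithmic Sobolev and transport inequalities," arXiv:1403.5855.

C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
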